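\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mquestion*}{Main Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\AND}{\quad\text{and}\quad}
\allowdisplaybreaks

\begin{document}

\title[A short proof of nonlinear gravitational instability]{A short proof of the nonlinear gravitational instability of spherically symmetric Newtonian universes with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

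\begin{abstract}
C.~Liu proved that the homogeneous blowup solutions of an Euler--Poisson model of the expanding Newtonian universe are stable under spherically symmetric, log-periodic perturbations. His proof uses a singular system for five fields and the global theory of Fuchsian systems. We give a short proof with a single unknown, the excess of mass inside a sphere. This unknown solves a damped Klein--Gordon equation on the circle, and one energy inequality controls it. The only result on hyperbolic equations that we quote is the classical local existence theorem. The argument also covers a wider range of parameters, needs fewer derivatives, and shows that the relative perturbation decays and that the blowup time is always finite.
\end{abstract}

\maketitle

\section{Introduction}

An overdense region of a self-gravitating gas attracts more matter and becomes denser still, unless the pressure prevents it. The linear theory of this instability is due to Jeans \cite{Jeans} and, for an expanding Newtonian universe, to Bonnor \cite{Bonnor}; see \cite{Peebles} for its role in cosmology. A nonlinear theory with pressure was developed by Liu. He analyzed a model equation in \cite{LiuODE}, constructed blowup solutions with homogeneous density in \cite{LiuHom}, and proved in \cite[Theorem 1.1]{Liu} that, with suitable sources of momentum and entropy, the blowup survives inhomogeneous perturbations. The purpose of this article is to give a simpler proof of the last result.

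The system considered in \cite{Liu} is the \textit{Euler--Poisson system}
\begin{align}
\partial_t\rho+\partial_i(\rho v^i)&=0,\label{e:EP1}\\
\partial_t v^i+v^j\partial_j v^i+\rho^{-1}\partial^i p+\partial^i\phi&=\mathcal D^i,
\qquad p=Ke^s\rho^{\frac43},\label{e:EP2}\\
\partial_t s+v^i\partial_i s&=\mathcal S,\label{e:EP3}\\
\Delta\phi&=4\pi\rho,\label{e:EP4}
\end{align}
for the density $\rho$, velocity $v^i$, specific entropy $s$ and potential $\phi$. Here $K>0$, and the sources are specified in \S\ref{s:model}. The \textit{initial data} at $t=1$ are
\begin{equation}\label{e:data}
\rho=\frac{\iota^3}{6\pi}(1+\beta\sd),\qquad
v^i=\Bigl(\frac23+\gamma\sv\Bigr)x^i,\qquad
s=\ln\Bigl(\frac{(1+\beta\sd)^{\frac23+\omega}}{(1+\beta)^\omega}|\bx|^2\Bigr),
\end{equation}
where $\beta,\gamma>0$, the profiles $\sd,\sv$ are functions of $|\bx|$, and $\iota\in(0,1)$ is the real root of
\begin{equation}\label{e:iota}
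\iota^3+9(6\pi)^{-\frac13}K\iota=1 .
\end{equation}

\subsection{The homogeneous models}
The expanding Newtonian universe has density $\mathring\rho=\iota^3/(6\pi t^2)$ and velocity $2x^i/(3t)$. Deviations from it are measured by the \textit{density contrast} $\varrho:=\rho/\mathring\rho-1$. Let $f$ be the solution of
\begin{equation}\label{e:f}
f''+\frac{4}{3t}f'-\frac{2}{3t^2}f(1+f)-\frac{4(f')^2}{3(1+f)}=0,\qquad
f(1)=\beta,\quad f'(1)=3(1+\beta)\gamma,
\end{equation}
on its maximal interval $[1,t_m)$, and put
\begin{equation}\label{e:aqh}
a:=\frac{t^{2/3}}{(1+f)^{1/3}},\qquad
q:=\frac{f'}{1+f},\qquad
h:=\frac{a'}{a}=\frac{2}{3t}-\frac q3,\qquad
\lambda:=\frac{1}{3a^{3/2}}=\frac{\sqrt{1+f}}{3t}.
\end{equation}
The data $\sd=1$, $\sv=-1$ give the \textit{reference solution} of \cite{LiuHom}. Its density is $\rho_r:=\iota^3/(6\pi a^3)=(1+f)\mathring\rho$ and its velocity is $hx^i$. Thus its density contrast is $f$, which blows up at $t_m$ (Lemma \ref{t:ode}).

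\subsection{The question}
Since the reference solution leaves the expanding universe, the \textit{instability} of the latter under inhomogeneous perturbations follows from the \textit{stability} of the former.

\begin{mquestion*}
If $(\sd,\sv)$ is close to $(1,-1)$, does the solution exist until $t_m$, and does $\varrho$ grow like $f$?
\end{mquestion*}

\subsection{Assumptions}\label{s:model}
We keep the assumptions of \cite{Liu}, except that we ask for $\kappa>\frac16$ in place of $\kappa>\frac76$.
\begin{enumerate}[leftmargin=*,label={(A\arabic*)}]
\item\label{A1} \underline{Sources:} with $\kappa>\frac16$ and $\omega=-\frac85$,
\[
\mathcal D^i=-\kappa q\,(v^i-hx^i)\AND
\mathcal S=-\Bigl(\frac23+\omega\Bigr)\partial_iv^i+\frac{2v^ix_i}{|\bx|^2}+3\omega h .
\]
\item\label{A2} \underline{Periodicity:} $\sd$ and $\sv$ are $1$-log-periodic. Here a function $F(|\bx|)$ is called \textit{$t$-log-periodic} if $F\circ y_t$ has period $1$, where $y_t(\zeta):=a(t)e^\zeta$.
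\end{enumerate}

\subsection{Main theorem}
Write $\Tbb:=\Rbb/\Zbb$ and $\Omega:=[1,t_m)\times(\Rbb^3\setminus\{0\})$.

\begin{theorem}\label{t:main}
Assume \ref{A1}--\ref{A2}, $\beta,\gamma>0$ and $\iota^3\in(0,\frac38)$. There are constants $\sigma_0,\theta>0$ and $C_1\in(0,1/\sigma_0)$, depending only on $\beta,\gamma,\kappa,\iota$, with the following property. If $\sd\circ y_1,\ \sv\circ y_1\in H^3(\Tbb)$ and
\begin{equation}\label{e:small}
\|\sd\circ y_1-1\|_{H^2(\Tbb)}+\|\sv\circ y_1+1\|_{H^2(\Tbb)}\le\sigma
\end{equation}
for some $\sigma\in(0,\sigma_0]$, then:
\begin{enumerate}[leftmargin=*]
\item The problem \eqref{e:EP1}--\eqref{e:data} has a spherically symmetric solution $(\rho,v^i,s,\phi)\in C^2(\Omega)$, and $\rho$ and $v^ix_i/|\bx|^2$ are $t$-log-periodic.
\item With $\varepsilon(t):=C_1\sigma(1+f(t))^{-\theta}<C_1\sigma<1$, we have on $\Omega$
\begin{gather*}
0<(1-\varepsilon)f<\varrho<(1+\varepsilon)f,\qquad
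0<(1-\varepsilon)f'<\partial_t\varrho<(1+\varepsilon)f',\\
|x^i\partial_i\varrho|<\varepsilon(1+f),\qquad
\frac{2}{3t}-\frac{(1+\varepsilon)f'}{3(1+f)}<\frac{v^ix_i}{|\bx|^2}<\frac{2}{3t}-\frac{(1-\varepsilon)f'}{3(1+f)} .
\end{gather*}
\item The entropy is $s=\ln\bigl(t^{-\frac43}(1+\varrho)^{-\frac{14}{15}}(1+f)^{\frac85}|\bx|^2\bigr)$.
\item Both $\varrho$ and $\partial_t\varrho$ tend to $+\infty$ as $t\to t_m$, uniformly in $\bx$.
\item The blowup time $t_m$ is finite.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Liu}. That theorem assumes $\kappa>\frac76$, $\iota^3\le\frac15$ and smallness in $H^k$ for an integer $k\ge5$. It gives (2) with the constant $C_1\sigma$ in place of $\varepsilon(t)$, and (5) for $\gamma>\frac13$.
\end{remark}

\begin{remark}\label{r:origin}
Two points of the statement in \cite{Liu} have to be read as above. First, the spatial domain is written there as $\Rbb^3$, but the solution is constructed for $|\bx|>0$ only. This is unavoidable: the entropy in \eqref{e:data} is infinite at the origin, and a nonconstant log-periodic function has no limit there. In Appendix \ref{s:origin} we check that the equations hold across the origin in the sense of distributions. Second, $v^i$ is a scalar multiple of $x^i$, and the velocity bound, written in \cite{Liu} with a factor $x^i$ on each side, is a bound on this scalar.
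\end{remark}

\subsection{Overview and outline}
The proof in \cite{Liu} differentiates the momentum equation to obtain a wave equation for $\varrho$. This equation remains coupled to the velocity and to a nonlocal gravity term. The result is a singular $5\times5$ system in a compactified time, for which the hypotheses of the Fuchsian global existence theorem \cite{Oliynyk,BOO} must be verified. The verification needs fine asymptotics of $f$.

We integrate where \cite{Liu} differentiates. Define $u$ by
\[
\text{mean density in the ball of radius }|\bx|\ =\ (1+3u)\rho_r .
\]
Then the gravitational force is given by $u$, the density by its radial derivative, and the mass flux by its time derivative. Only the momentum equation is left to solve. In \S\ref{s:form} we show that, in suitable coordinates $(\tau,\zeta)\in[0,\infty)\times\Tbb$, it reads
\[
u_{\tau\tau}+b(\tau)u_\tau-\tfrac25(1-\iota^3)u_{\zeta\zeta}+\tfrac65(3-8\iota^3)u=\text{quadratic terms},
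\]
where $b$ lies between two positive constants. In \S\ref{s:energy} we show that small solutions decay, and deduce Theorem \ref{t:main}. Appendix \ref{s:misc} contains two remarks that the proof does not use. Appendix \ref{s:tools} proves the facts we need about $f$ and states the local existence theorem.

\subsection{Related works}
The coordinate $\zeta$ and the formula for the entropy are taken from \cite{Liu}. Moreover, $u=\frac{f}{1+f}\Psi$, where $\Psi$ is the rescaled gravity that serves as the fifth field in \cite{Liu}, and identities equivalent to \eqref{e:nV} appear in \cite[\S3.2]{Liu}. Our observation is that this field, so normalized, satisfies a closed equation and makes the other four unnecessary. No result of \cite{Liu,LiuODE,LiuHom} is assumed below. We know of no other proof of \cite[Theorem 1.1]{Liu}; the later papers \cite{LiuWave,LiuShi} treat model wave equations, again by Fuchsian methods.

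The remaining ingredients are classical. The passage from \eqref{e:f} to the radial Kepler equation is the spherical collapse model \cite{GunnGott,Peebles}. Had\v zi\'c and Jang \cite{HJ} use the time $\int a^{-3/2}dt$ and a scalar damped wave equation, in Lagrangian coordinates, to study expanding stars. Passing to an antiderivative of the conserved quantity is a standard device for damped gas dynamics in one dimension; see Hsiao and T.-P.~Liu \cite{HL}. The energy argument of \S\ref{s:energy} is the usual one for damped quasilinear waves; see Matsumura \cite{Matsumura}.

\subsection{Notations}
Indices are moved with the Euclidean metric and summed when repeated. A prime means $d/dt$, and the subscripts $\tau,\zeta$ denote partial derivatives. We write $X\lesssim Y$ if $X\le CY$, where $C$ always denotes a constant depending only on $\beta,\gamma,\kappa,\iota$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. The hypotheses of Theorem \ref{t:main} on these four parameters are in force in \S\S\ref{s:form}--\ref{s:energy}.

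\section{Enclosed mass formulation}\label{s:form}

\subsection{Coordinates and coefficients}
Let
\[
\tau:=\int_1^t\lambda(t_1)\,dt_1\AND \zeta:=\ln\frac{|\bx|}{a(t)} .
\]
By Lemma \ref{t:ode}, $\lambda\simeq q$ and $f\to\infty$ as $t\to t_m$. Hence
\begin{equation}\label{e:tau}
\tau\simeq\ln\frac{1+f}{1+\beta},
\end{equation}
and $t\mapsto\tau$ is a smooth diffeomorphism of $[1,t_m)$ onto $[0,\infty)$. The equation $a''=-2/(9a^2)$ from the same lemma, together with \eqref{e:iota} and \eqref{e:aqh}, gives
\begin{equation}\label{e:bg}
h'+h^2=-2\lambda^2,\qquad \lambda'=-\tfrac32h\lambda,\qquad
4\pi\rho_r=6\iota^3\lambda^2,\qquad K\rho_r^{\frac13}=(1-\iota^3)a^2\lambda^2 .
\end{equation}
Define
\[
c:=\tfrac25(1-\iota^3),\qquad m:=9c-6\iota^3=\tfrac65(3-8\iota^3),\qquad
b:=\frac{h/2+\kappa q}{\lambda}.
\]
The constants $c$ and $m$ are positive. We regard $b$ as a smooth function of $\tau$. Since $\kappa>\frac16$ and $q\simeq\lambda$, there are constants $b_0,b_1$ with
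\begin{equation}\label{e:b}
0<b_0\le b=\frac{1}{\sqrt{1+f}}+\Bigl(\kappa-\frac16\Bigr)\frac q\lambda\le b_1 .
\end{equation}

\subsection{A second order equation for the enclosed mass}
For a function $u(\tau,\zeta)$, put $U:=(u,u_\tau,u_\zeta)$ and
\begin{equation}\label{e:nV}
n:=1+3u+u_\zeta,\qquad V:=-\frac{u_\tau}{n}.
\end{equation}
Put also
\[
g:=cn^{-\frac35}-V^2,\qquad
G:=mu+3gu_\zeta+4nV^2+5c\bigl(n^{\frac25}-n\bigr)+6\iota^3un .
\]
These four quantities are smooth functions of $U$ on the set $\{n>0\}$. We have $g(0)=c$ and $G(0)=0$. The linear part of $G$ at $U=0$ is
\begin{equation}\label{e:lin}
mu+3cu_\zeta-3c(3u+u_\zeta)+6\iota^3u=0 .
\end{equation}

\begin{proposition}\label{t:red}
Suppose $u\in C^3([0,\infty)\times\Tbb)$ satisfies $n>0$ and
\begin{equation}\label{e:KG}
u_{\tau\tau}+2Vu_{\tau\zeta}-gu_{\zeta\zeta}+bu_\tau+mu=G .
\end{equation}
Let $\Phi(\tau,\zeta):=\int_{-\infty}^0\bigl(1+3u(\tau,\zeta+z)\bigr)e^{2z}dz$. Then
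\begin{equation}\label{e:ansatz}
\rho=\rho_rn,\qquad v^i=(h+\lambda V)x^i,\qquad
s=2\zeta+\Bigl(\frac23+\omega\Bigr)\ln n,\qquad
\phi=2\iota^3\lambda^2|\bx|^2\Phi
\end{equation}
belong to $C^2(\Omega)$ and solve \eqref{e:EP1}--\eqref{e:EP4}.
\end{proposition}

\begin{proof}
The functions $n$, $V$ and $\Phi$ are $C^2$, which gives the regularity. Let $D_t:=\partial_t+v^i\partial_i$. For any function $F(\tau,\zeta)$, the chain rule gives
\[
D_tF=\lambda(F_\tau+VF_\zeta),\qquad
\partial_i(Fx^i)=F_\zeta+3F,\qquad
\partial^i(|\bx|^2F)=(F_\zeta+2F)x^i .
\]

\underline{Poisson equation.} Since $\Phi_\zeta+2\Phi=1+3u$, we have
\begin{equation}\label{e:grav}
\partial^i\phi=2\iota^3\lambda^2(1+3u)x^i .
\end{equation}
Hence $\Delta\phi=6\iota^3\lambda^2n=4\pi\rho$ by \eqref{e:bg}.

\underline{Continuity equation.} Since $nV=-u_\tau$ and $n_\tau=3u_\tau+u_{\tau\zeta}$, we have
\begin{equation}\label{e:cont}
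n_\tau+(nV)_\zeta+3nV=0 .
\end{equation}
As $\rho_r'=-3h\rho_r$, the expression $D_t\rho+\rho\,\partial_iv^i$ is $\lambda\rho_r$ times the left side of \eqref{e:cont}. This proves \eqref{e:EP1}.

\underline{Entropy equation.} We have $D_t\zeta=v^ix_i/|\bx|^2-h$, and \eqref{e:EP1} gives $D_t\ln n=3h-\partial_iv^i$. Therefore $D_ts=\mathcal S$.

\underline{Momentum equation.} By \eqref{e:bg} and the definition of $b$,
\begin{align*}
D_tv^i-\mathcal D^i
&=\bigl[h'+\lambda'V+\lambda^2(V_\tau+VV_\zeta)+(h+\lambda V)^2+\kappa q\lambda V\bigr]x^i\\
&=\lambda^2\bigl[V_\tau+VV_\zeta+V^2+bV-2\bigr]x^i .
\end{align*}
Since $2+\omega=\frac25$, \eqref{e:bg} also gives $p=(1-\iota^3)\rho_r\lambda^2|\bx|^2n^{\frac25}$, and so
\[
\rho^{-1}\partial^ip=\lambda^2\bigl[cn^{-\frac85}n_\zeta+5cn^{-\frac35}\bigr]x^i .
\]
Add these two identities to \eqref{e:grav} and use $2-2\iota^3=5c$. We find that \eqref{e:EP2} is equivalent to
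\begin{equation}\label{e:mom}
V_\tau+VV_\zeta+V^2+bV+cn^{-\frac85}n_\zeta+5c\bigl(n^{-\frac35}-1\bigr)+6\iota^3u=0 .
\end{equation}
By \eqref{e:cont}, $nV=-u_\tau$ and $nV^2=u_\tau^2/n$,
\begin{align*}
n(V_\tau+VV_\zeta+V^2)&=(nV)_\tau+(nV^2)_\zeta+4nV^2\\
&=-u_{\tau\tau}-2Vu_{\tau\zeta}-V^2n_\zeta+4nV^2 .
\end{align*}
Thus \eqref{e:mom}, multiplied by $n$, becomes
\begin{equation}\label{e:KG2}
u_{\tau\tau}+2Vu_{\tau\zeta}+bu_\tau=gn_\zeta+4nV^2+5c\bigl(n^{\frac25}-n\bigr)+6\iota^3un .
\end{equation}
This is \eqref{e:KG}, because $n_\zeta=u_{\zeta\zeta}+3u_\zeta$.
\end{proof}

\section{Energy estimate and proof of the main theorem}\label{s:energy}

\subsection{Global existence and decay}

\begin{proposition}\label{t:glob}
There are constants $\eta,\delta>0$, depending only on $\beta,\gamma,\kappa,\iota$, with the following property. If $U_0=(u_0,u_1,\partial_\zeta u_0)\in H^3(\Tbb)$ and $\|U_0\|_{H^2}\le\eta$, then \eqref{e:KG} has a solution $u\in C^3([0,\infty)\times\Tbb)$ with $U(0)=U_0$, $n\ge\frac12$ and
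\begin{equation}\label{e:decay}
|U|+|U_\zeta|+|U_\tau|\lesssim\|U_0\|_{H^2}\,e^{-\delta\tau/4}.
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1 (local solution).} Fix $R>0$ such that $n\ge\frac12$ and $\frac c2\le g\le2c$ whenever $|U|\le R$. In terms of $U=(U_1,U_2,U_3)$, equation \eqref{e:KG} is
\begin{equation}\label{e:sys}
\begin{pmatrix}1&0&0\\0&1&0\\0&0&g\end{pmatrix}U_\tau+
\begin{pmatrix}0&0&0\\0&2V&-g\\0&-g&0\end{pmatrix}U_\zeta=
\begin{pmatrix}U_2\\G-bU_2-mU_1\\0\end{pmatrix}.
\end{equation}
This system is symmetric hyperbolic on $\mathcal O:=\{|U|<R\}$. For small $\eta$, Theorem \ref{t:loc} gives a maximal solution $U\in C^0([0,T),H^3)\cap C^1([0,T),H^2)$ with values in $\mathcal O$. By Sobolev embedding, $U$ and $U_\zeta$ are $C^1$ in $(\tau,\zeta)$. By \eqref{e:sys} so is $U_\tau$, and hence $U\in C^2$. The first and third rows give $\partial_\tau(U_3-\partial_\zeta U_1)=0$. Therefore $u:=U_1$ satisfies $U=(u,u_\tau,u_\zeta)$, is of class $C^3$, and solves \eqref{e:KG}.

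Let $N(\tau):=\|U(\tau)\|_{H^2}$. By Sobolev embedding, \eqref{e:sys} and \eqref{e:b},
\begin{equation}\label{e:sob}
|U|+|U_\zeta|+|U_\tau|\lesssim N .
\end{equation}

\underline{Step 2 (energy inequality).} Consider times at which $N\le1$. For $j=0,1,2$, the function $w=\partial_\zeta^ju$ satisfies
\begin{equation}\label{e:w}
w_{\tau\tau}+2Vw_{\tau\zeta}-(gw_\zeta)_\zeta+bw_\tau+mw=Q,
\end{equation}
where
\[
Q=\partial_\zeta^jG-2[\partial_\zeta^j,V]\partial_\zeta U_2+[\partial_\zeta^j,g]\partial_\zeta U_3-g_\zeta\partial_\zeta^jU_3 .
\]
By \eqref{e:lin}, $|G|\lesssim|U|^2$ and $|\nabla_UG|\lesssim|U|$. So each term in the expansion of $Q$ is bounded by a constant times a product of two or more of the factors $|U|$, $|U_\zeta|$, $|U_{\zeta\zeta}|$, with $|U_{\zeta\zeta}|$ occurring at most once. Hence $\|Q\|_{L^2}\lesssim N^2$ by \eqref{e:sob}.

Set $\delta:=\min\{b_0/3,\ m/b_1,\ \sqrt m/2\}$ and, summing over $w=u,u_\zeta,u_{\zeta\zeta}$,
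\[
E_0:=\sum_w\int_\Tbb\bigl(w_\tau^2+gw_\zeta^2+mw^2\bigr)d\zeta,\qquad
E:=\frac12E_0+\delta\sum_w\int_\Tbb ww_\tau\,d\zeta .
\]
Since $\delta|ww_\tau|\le\frac14(w_\tau^2+mw^2)$, we have
\begin{equation}\label{e:equiv}
\tfrac14E_0\le E\le\tfrac34E_0\AND E_0\simeq N^2 .
\end{equation}
Multiply \eqref{e:w} by $w_\tau+\delta w$ and integrate by parts. This is legitimate because $(w,w_\tau,w_\zeta)=\partial_\zeta^jU$ lies in $C^0([0,T),H^1)\cap C^1([0,T),L^2)$. The result is
\begin{multline*}
\frac{dE}{d\tau}+\sum_w\int_\Tbb\bigl[(b-\delta)w_\tau^2+\delta gw_\zeta^2+\delta mw^2+\delta bww_\tau\bigr]d\zeta\\
=\sum_w\int_\Tbb\bigl[Q(w_\tau+\delta w)+\tfrac12g_\tau w_\zeta^2+V_\zeta w_\tau^2+2\delta(Vw)_\zeta w_\tau\bigr]d\zeta .
\end{multline*}
The right side is at most $CN^3$, since $|g_\tau|+|V|+|V_\zeta|\lesssim N$ by \eqref{e:sob}. On the left, the choice of $\delta$ gives
\[
\delta b|ww_\tau|\le\tfrac12bw_\tau^2+\tfrac12\delta^2bw^2\le\tfrac12bw_\tau^2+\tfrac12\delta mw^2
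\AND \tfrac12b-\delta\ge\tfrac12\delta .
\]
So the sum on the left is at least $\frac\delta2E_0$, and
\begin{equation}\label{e:energy}
\frac{dE}{d\tau}\le-\frac\delta2E_0+CN^3 .
\end{equation}

\underline{Step 3 (continuation).} Choose $N_*\in(0,1]$ so small that $N\le N_*$ implies both $|U|\le R/2$ and $CN^3\le\frac\delta8E_0$. On any interval $[0,\tau_1]$ where $N\le N_*$, \eqref{e:equiv} and \eqref{e:energy} give $dE/d\tau\le-\frac\delta2E$. Consequently, for a constant $C_2\ge1$ independent of $\tau_1$,
\begin{equation}\label{e:N}
N(\tau)\le C_2N(0)e^{-\delta\tau/4}.
\end{equation}
Take $\eta\le N_*/(2C_2)$. Then \eqref{e:N} improves $N\le N_*$ to $N\le N_*/2$, so by continuity these bounds hold on all of $[0,T)$. Now \eqref{e:sob} and Theorem \ref{t:loc} give $T=\infty$, and \eqref{e:decay} follows from \eqref{e:sob} and \eqref{e:N}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
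Define functions in $H^3(\Tbb)$ by
\[
n_0:=1+\frac{\beta}{1+\beta}(\sd\circ y_1-1)\AND
V_0:=\frac{\gamma}{\lambda(1)}(\sv\circ y_1+1).
\]
The operator $\partial_\zeta+3$ has Fourier symbol $3+2\pi i\ell$, $\ell\in\Zbb$, so it is an isomorphism $H^{k+1}(\Tbb)\to H^k(\Tbb)$ for every $k$. Put
\[
u_0:=(\partial_\zeta+3)^{-1}(n_0-1)\AND u_1:=-n_0V_0 .
\]
As $H^2(\Tbb)$ and $H^3(\Tbb)$ are algebras, $U_0=(u_0,u_1,\partial_\zeta u_0)$ lies in $H^3$, and \eqref{e:small} gives $\|U_0\|_{H^2}\lesssim\sigma$ if $\sigma_0\le1$. For small $\sigma_0$, Proposition \ref{t:glob} provides a global solution $u$. Proposition \ref{t:red} turns it into a solution \eqref{e:ansatz} of \eqref{e:EP1}--\eqref{e:EP4}.

At $t=1$ we have $n=n_0$, $V=V_0$, $a^{-3}=1+\beta$ and $h=\frac23-\gamma$, so \eqref{e:ansatz} takes the values \eqref{e:data}. The solution is spherically symmetric, and $n$ and $V$ are periodic in $\zeta$. This proves (1). Since
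\begin{equation}\label{e:contrast}
1+\varrho=(1+f)n\AND e^{2\zeta}=t^{-\frac43}(1+f)^{\frac23}|\bx|^2,
\end{equation}
the formula for $s$ in \eqref{e:ansatz} is (3).

Next, \eqref{e:nV}, \eqref{e:decay} and \eqref{e:tau} yield a constant $\theta>0$ such that
\[
|n-1|+|n_\zeta|+|n_\tau|+|V|\lesssim\sigma e^{-\delta\tau/4}\lesssim\sigma(1+f)^{-\theta}.
\]
From \eqref{e:contrast}, \eqref{e:ansatz} and $\partial_tn=\lambda n_\tau-hn_\zeta$ we obtain
\begin{align*}
\frac\varrho f-1&=\frac{1+f}{f}(n-1), &
\frac{\partial_t\varrho}{f'}-1&=n-1+\frac\lambda qn_\tau-\frac hqn_\zeta,\\
\frac{x^i\partial_i\varrho}{1+f}&=n_\zeta, &
\frac{v^ix_i}{|\bx|^2}&=\frac{2}{3t}-\frac q3\Bigl(1-\frac{3\lambda}{q}V\Bigr).
\end{align*}
The coefficients $(1+f)/f$, $\lambda/q$ and $h/q$ are bounded, and $f,f'>0$, by Lemma \ref{t:ode}. So (2) holds once we choose $C_1$ large and then decrease $\sigma_0$ to make $C_1\sigma_0<1$. Finally, (4) follows from (2) and Lemma \ref{t:ode}(2), which also contains (5). \qed

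\appendix

\section{Miscellaneous}\label{s:misc}

\subsection{The equations at the origin}\label{s:origin}
On a compact time interval, the periodic functions $u,n,1/n,V,\Phi$ and their first derivatives are bounded. By \eqref{e:ansatz} and \eqref{e:grav}, the functions $\rho$, $v^i$, $\rho v^i$, $p$, $s$, $\phi$, $\partial^i\phi$, their first derivatives in $(t,\bx)$, and all terms of \eqref{e:EP1}--\eqref{e:EP4} are $O(|\bx|^{-1})$ near the origin. They are therefore locally integrable. Integration by parts outside a ball of radius $r$ produces boundary terms of size $O(r)$, so these classical derivatives are also the distributional ones. Hence \eqref{e:EP1}--\eqref{e:EP4} hold in the sense of distributions on $(1,t_m)\times\Rbb^3$. In particular, there is no point mass at the origin.

\subsection{The range of $\iota$}
Proposition \ref{t:glob} fails if $\frac38\le\iota^3<1$. For $u$ independent of $\zeta$, we have $n=1+3u$, and \eqref{e:KG2} reads
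\[
u_{\tau\tau}+bu_\tau=4nV^2+2n\bigl[\iota^3(n-1)+(1-\iota^3)(n^{-\frac35}-1)\bigr].
\]
The bracket is strictly convex in $n$. At $n=1$ it vanishes and has slope $(8\iota^3-3)/5\ge0$, so it is positive and increasing for $n>1$. If $u(0)>0$ and $u_\tau(0)=0$, then $u$ increases, and $u_{\tau\tau}+b_1u_\tau$ stays above a positive constant. However small $u(0)$ is, the solution either breaks down at a finite $\tau$ or is unbounded.

\section{Tools of analysis}\label{s:tools}

\subsection{The reference ODE}

\begin{lemma}\label{t:ode}
Let $\beta,\gamma>0$, and let $f,a,q,h,\lambda$ be given by \eqref{e:f} and \eqref{e:aqh}. Then:
\begin{enumerate}[leftmargin=*]
\item $f'>0$, $f\ge\beta$ and $a''=-2/(9a^2)$ on $[1,t_m)$;
\item $t_m<\infty$, and $f,f'\to+\infty$ as $t\to t_m$;
\item $q\simeq\lambda$ and $|h|\lesssim\lambda$ on $[1,t_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a first zero of $f'$ we would have $f\ge\beta$ and $f''\le0$, whereas \eqref{e:f} would give $f''>0$. Hence $f'>0$ and $f\ge\beta$. Equation \eqref{e:f} says that $q'=\frac13q^2-\frac{4}{3t}q+\frac{2f}{3t^2}$. Therefore
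\[
\frac{a''}{a}=h'+h^2=-\frac{2}{3t^2}-\frac{q'}{3}+\Bigl(\frac{2}{3t}-\frac q3\Bigr)^2
=-\frac{2(1+f)}{9t^2}=-\frac{2}{9a^3}.
\]
This proves (1). One integration gives
\begin{equation}\label{e:kepler}
(a')^2=\frac{4}{9a}+k_0,\qquad
k_0:=a(1)^2\Bigl[\Bigl(\frac23-\gamma\Bigr)^2-\frac49(1+\beta)\Bigr].
\end{equation}

Suppose that $t_m=\infty$. Then $a$ is positive and concave on a half-line, so $a'\ge0$. In particular $0\le h(1)=\frac23-\gamma<\frac23$, whence $k_0<0$. By \eqref{e:kepler}, $a\le4/(9|k_0|)$. So $a''$ stays below a negative constant, which contradicts $a'\ge0$. Thus $t_m<\infty$.

Being positive and concave, $a$ has a finite limit at $t_m$. If this limit were positive, then $a''$ would be bounded. In that case $a'$, $f=t^2a^{-3}-1$ and $f'$ would have finite limits, and $f$ would extend beyond $t_m$. Hence $a\to0$, so that $f\to\infty$ and $\lambda\to\infty$.

By \eqref{e:kepler}, $(h/\lambda)^2=9a(a')^2=4+9k_0a\to4$. The function $q/\lambda=2/(t\lambda)-3h/\lambda$ is continuous and positive on $[1,t_m)$, and its absolute value tends to $6$. This proves (3). Finally, $f'=(1+f)q\to\infty$, which completes (2).
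\end{proof}

\subsection{The Cauchy problem for symmetric hyperbolic systems}
We use the following classical theorem; see \cite[Chapter 16, \S\S1--2]{Taylor}, and also \cite{Kato} and \cite[Chapter 2]{Majda}. The version with an open set $\mathcal O$ follows from the one with $\mathcal O=\Rbb^d$ by modifying the coefficients outside a compact subset of $\mathcal O$.

\begin{theorem}\label{t:loc}
Let $\mathcal O\subset\Rbb^d$ be open. Let $A^0,A^1$ be smooth symmetric matrix functions on $\mathcal O$, with $A^0$ positive definite, and let $F\colon[0,\infty)\times\mathcal O\to\Rbb^d$ be smooth. If $U_0\in H^3(\Tbb)$ takes values in $\mathcal O$, then
\[
A^0(U)U_\tau+A^1(U)U_\zeta=F(\tau,U),\qquad U(0)=U_0,
\]
has a unique maximal solution $U\in C^0([0,T),H^3(\Tbb))\cap C^1([0,T),H^2(\Tbb))$ with values in $\mathcal O$, where $0<T\le\infty$. If $U$ stays in a compact subset of $\mathcal O$ and $\sup_{\tau<T}\|U(\tau)\|_{C^1(\Tbb)}<\infty$, then $T=\infty$.
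\end{theorem}

\end{document}
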